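\documentclass[11pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\eps{\varepsilon}

\title{Strong Equilibria of Time-inconsistent Stopping in Dimension One:\\ Existence and a Sharp Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stopping of a one-dimensional diffusion under a log sub-additive discount function $\delta$. Bayraktar, Wang and Zhou showed that an optimal mild equilibrium is strong if the payoff, the stopping region and the value function are regular and a strict first order inequality holds throughout the stopping region. We replace all these hypotheses by one condition on $\delta$ near time zero. Under this condition every optimal mild equilibrium is strong, for every continuous non-negative payoff, and a short deviation has an explicit minimal cost. The condition holds whenever $\delta$ is real-analytic, in particular for hyperbolic, generalized hyperbolic and pseudo-exponential discounting. It also holds for every mixture of exponential discount functions whose rates have a finite second moment. We show that no weaker moment condition suffices.
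\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a diffusion on an interval $\X$, let $f\geq0$ be a payoff function and let $\delta$ be a discount function. Unless $\delta$ is exponential, the problem
\[
\sup_\tau\E[\delta(\tau)f(X_\tau)]
\]
is in general time-inconsistent: the agent will later wish to abandon the rule that she now finds best. An agent who cannot commit therefore looks for a stopping region that none of her future selves wants to change.

For a closed set $S\subset\X$ and $\eps>0$, write
\[
\rho_S:=\inf\{t>0:X_t\in S\},\qquad \rho_S^\eps:=\inf\{t\geq\eps:X_t\in S\},\qquad J(x,S):=\E^x[\delta(\rho_S)f(X_{\rho_S})].
\]
The first notion of equilibrium comes from Huang and Nguyen-Huu \cite{HN}, and the selection criterion from Huang and Zhou \cite{HZ19,HZ20}.

\begin{Definition}
A closed set $S$ is a mild equilibrium if $J(x,S)\geq f(x)$ for all $x\notin S$. It is an optimal mild equilibrium if in addition $J(\cdot,S)\geq J(\cdot,S')$ for every mild equilibrium $S'$.
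\end{Definition}

The usual companion requirement $J(\cdot,S)\leq f$ on $S$ is automatic here, because $\rho_S=0$ a.s.\ when $X_0\in S$. A mild equilibrium is thus never tested against a postponement of stopping. The next two notions make this test. The weak one is due to Christensen and Lindensj\"o \cite{CL}. The strong one is due to Bayraktar, Zhang and Zhou \cite{BZZ}, who adapted it from the control setting of \cite{HZ21}.

\begin{Definition}
For a mild equilibrium $S$ and $x\in S$, let
\[
D(x,\eps):=f(x)-\E^x[\delta(\rho^\eps_S)f(X_{\rho^\eps_S})].
\]
We call $S$ a weak equilibrium if $\liminf_{\eps\searrow0}D(x,\eps)/\eps\geq0$ for each $x\in S$. We call it a strong equilibrium if, for each $x\in S$, $D(x,\eps)\geq0$ for all sufficiently small $\eps>0$.
\end{Definition}

Only the strong notion excludes profitable short deviations. For continuous-time Markov chains and log sub-additive $\delta$, it is proved in \cite{BZZ} that
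\begin{equation}\label{chain}
\text{optimal mild}\subsetneqq\text{strong}\subsetneqq\text{weak}\subsetneqq\text{mild}.
\end{equation}
Bayraktar, Wang and Zhou \cite{BWZ} set out to prove \eqref{chain} for one-dimensional diffusions, and theirs is the work closest to ours. They assume that $f$ is piecewise $C^2$, that $S$ is admissible (locally a finite union of points and intervals), and that the value function is sufficiently regular. They show that an optimal mild equilibrium is then weak. They show that it is strong provided that, at every point of $S$, one of the inequalities characterizing weak equilibria is strict \cite[Theorems 4.1, 5.1 and 5.2]{BWZ}. This last hypothesis concerns the unknown equilibrium, and it can fail for Brownian motion with hyperbolic discounting (Remark \ref{rm.new}). Later work has produced almost strong equilibria for Markov chains on a finite horizon \cite{Z} and weak equilibria for diffusions \cite{LY,WZ}. We know of no result that gives the first inclusion in \eqref{chain} for diffusions with general payoffs.

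Our contributions are as follows.
\begin{itemize}
\item We prove that every optimal mild equilibrium is strong, under a condition on $\delta$ alone (Theorem \ref{thm.main}). The payoff is only continuous and $S$ may be any closed set. The condition covers all real-analytic $\delta$ and all weighted discount functions with a finite second moment. For these we obtain all the inclusions in \eqref{chain} and the existence of strong equilibria.
\item We bound the cost of a deviation from below. With $r=-\delta'(0)$,
\[
D(x,\eps)\geq\tfrac17f(x)\log\big(e^{r\eps}\delta(\eps)\big)
\]
for small $\eps$, locally uniformly in $x\in S$.
\item We show that the second moment is the exact moment threshold for weighted discounting. Under any weaker moment condition there is a model with no strong equilibrium (Theorem \ref{thm.sharp}).
\end{itemize}

The difficulty lies at points where $D(x,\eps)=o(\eps)$, since a continuous payoff allows no expansion to higher order. We instead write $D$ as a cost minus a gain, each described by measures on $S$. Optimality prevents us from improving $S$ by removing an interval. A real-variable lemma turns this into a lower bound for the cost of every interval. Averaging these bounds against the Gaussian kernel shows that the cost is asymptotically at least $4/3$ times the gain.

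Section \ref{sec.setup} contains the assumptions and two auxiliary lemmas, which are proved in Appendix \ref{app}. Section \ref{sec.nec} derives a necessary condition for optimality. Section \ref{sec.main} proves the main theorem, and Section \ref{sec.eg} gives the examples showing sharpness.

\section{Setup and Preliminary Results}\label{sec.setup}

Let $\X\subset\R$ be an open interval and let $dX_t=\mu(X_t)dt+\sigma(X_t)dW_t$. The payoff $f:\X\to[0,\infty)$ is continuous. Never stopping pays zero, so an expectation containing $X_\tau$ is always taken over $\{\tau<\infty\}$.

\begin{Assumption}\label{as.X}
$\mu$ is Borel and locally bounded, $\sigma$ is locally Lipschitz, $\sigma^2>0$, and $X$ does not leave $\X$.
\end{Assumption}

\begin{Assumption}\label{as.DI}
$\delta:[0,\infty)\to[0,1]$ is non-increasing and $C^1$, $\delta(0)=1$, $\delta(t)<1$ for $t>0$, and $\delta(t+s)\geq\delta(t)\delta(s)$ for all $s,t\geq0$.
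\end{Assumption}

These two assumptions follow from those of \cite{BWZ} and are in force throughout. Put
\[
r:=-\delta'(0),\qquad \varphi(t):=rt+\log\delta(t),\qquad \psi(t):=\delta'(t)+r\delta(t)=\delta(t)\varphi'(t).
\]
Differentiating $\delta(t+s)\geq\delta(t)\delta(s)$ at $s=0$ gives $\psi\geq0$. Hence $\delta(t)\geq e^{-rt}$, $r>0$ and $0\leq\psi\leq r$. The function $\varphi\geq0$ measures the departure from exponential discounting, and $\varphi(0)=\varphi'(0)=0$. Our only further hypothesis is the following.

\begin{Assumption}\label{as.new}
Either $\varphi\equiv0$, or there are $t_*,N>0$ and a non-decreasing function $\gamma$ on $(0,t_*]$ such that $\delta\in C^2([0,t_*])$, $\gamma(t)\geq t^N$, and $\varphi''(t)/\gamma(t)\to1$ as $t\searrow0$.
\end{Assumption}

In the second case we decrease $t_*$ so that $\psi>0$ on $(0,t_*]$.

\begin{Remark}\label{rm.classes}
Assumption \ref{as.new} holds in each of the following cases.
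\begin{itemize}
\item[(a)] $\delta$ is $C^2$ near $0$ and $\delta''(0)>\delta'(0)^2$. Take $\gamma\equiv\varphi''(0)$.
\item[(b)] $\delta$ is $C^\infty$ near $0$ and some derivative of $\varphi$ at $0$ is nonzero. Then $\varphi''(t)\sim ct^n$ with $c>0$ and $n\geq0$. In particular, every $\delta$ that is real-analytic on $[0,\infty)$ satisfies the assumption.
\item[(c)] $\delta$ is a weighted discount function in the sense of \cite{EWZ},
\begin{equation}\label{weighted}
\delta(t)=\int_{[0,\infty)}e^{-\lambda t}F(d\lambda),
\end{equation}
where the probability measure $F$ has a positive mean and a finite second moment. Here $\varphi''(0)$ is the variance of $F$, so either (a) applies or $\varphi\equiv0$.
\end{itemize}
Hyperbolic, generalized hyperbolic and pseudo-exponential discounting belong to all three cases.
\end{Remark}

The scale function of $X$ has a positive, locally Lipschitz derivative. Passing to natural scale therefore preserves Assumption \ref{as.X}, and it does not affect our statements. \emph{From now on $\mu=0$ and $\sigma>0$}, and we put $m:=\sigma^{-2}$.

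We write $I\Subset\X$ if $I=(a,b)$ is a bounded open interval with $[a,b]\subset\X$, and we denote its exit time by $\tau_I$. The killed process has a density,
\[
\P^x(X_t\in dz,\ t<\tau_I)=p^I_t(x,z)m(z)dz,
\]
where $p^I$ is jointly continuous for $t>0$ and vanishes at the endpoints \cite[\S4.11]{IM}. We extend it by zero. The Green function is
\[
G_I(x,z):=\int_0^\infty p^I_t(x,z)dt=\frac{2(x\wedge z-a)(b-x\vee z)}{b-a}.
\]
Let $H_I(x,z):=\int_IG_I(x,y)G_I(y,z)dy$. This kernel is symmetric, and integration gives
\begin{equation}\label{H}
H_{(0,b)}(x,z)=\frac{2z(b-x)}{3b}\,(2bx-x^2-z^2),\qquad 0<z\leq x<b.
\end{equation}
In particular $H_I\leq|I|^2G_I/3$. By the Chapman--Kolmogorov equation,
\begin{align*}
G^{(2)}_I(x,z):=\int_0^\infty tp^I_t(x,z)dt&=\int_IG_I(x,y)G_I(y,z)m(y)dy,\\
\int_0^\infty t^2p^I_t(x,z)dt&=2\int_IG_I(x,y)G_I^{(2)}(y,z)m(y)dy.
\end{align*}
Consequently, if $\underline m\leq m\leq\overline m$ on $I$, then
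\begin{equation}\label{moments}
G_I^{(2)}\geq\underline m\,H_I,\qquad \int_0^\infty t^2p_t^I\,dt\leq\overline m\,|I|^2G_I^{(2)},\qquad \underline m\leq\frac{\E^x[\tau_I]}{(x-a)(b-x)}\leq\overline m .
\end{equation}

Fix a closed set $S\subset\X$. We call the components of $\X\setminus S$ \emph{gaps}, abbreviate $\rho:=\rho_S$, and define
\[
V(t,x):=\E^x[\delta(t+\rho)f(X_\rho)],\qquad u:=V(0,\cdot)=J(\cdot,S),\qquad w(t,x):=V(t,x)-\delta(t)u(x).
\]
Then $w\geq0$, $w(t,\cdot)=0$ on $S$, and $e^{-rt}u\leq V(t,\cdot)\leq u$. By the Markov property,
\begin{equation}\label{DV}
D(x,\eps)=u(x)-\E^x[V(\eps,X_\eps)],\qquad x\in S.
\end{equation}

\begin{Lemma}\label{lm.V}
\begin{itemize}
\item[(a)] $V$ and $\partial_tV$ are jointly continuous. They are bounded on $[0,\infty)\times K$ for each compact $K\subset\X$.
\item[(b)] On $\X\setminus S$ the function $V(t,\cdot)$ is $C^2$, and $\frac12\partial_{xx}V+m\,\partial_tV=0$.
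\item[(c)] For each gap $\Gamma$ and each endpoint $z\in\X$ of $\Gamma$, the limit
\[
j_t(\Gamma,z):=\lim_{\Gamma\ni y\to z}\frac{w(t,y)}{2|y-z|}\geq0
\]
exists. The measures
\begin{equation}\label{kappa}
\kappa_t(A):=\psi(t)\int_{A\cap S}f(z)m(z)dz+\sum_{(\Gamma,z):\,z\in A}j_t(\Gamma,z)
\end{equation}
satisfy $\sup_{t\geq0}\kappa_t(K)<\infty$ for compact $K$. With the distribution $\nu:=-\frac12u''-m\,\partial_tV(0,\cdot)$, we have for every $t\geq0$
\begin{equation}\label{pde}
\tfrac12\partial_{xx}V(t,\cdot)+m\,\partial_tV(t,\cdot)=\kappa_t-\delta(t)\nu\qquad\text{as distributions on }\X.
\end{equation}
\end{itemize}
\end{Lemma}

One may think of $\nu$ as the cost of waiting in $S$ as the current self sees it, and of $\kappa_t$ as the gain at time $t$ that is due to decreasing impatience.

Let $q_v(z):=(2\pi v)^{-1/2}e^{-z^2/(2v)}$. We write $O(t^\infty)$ for a quantity that is $O(t^n)$ as $t\searrow0$ for every $n$. The next estimates are of a classical kind.

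\begin{Lemma}\label{lm.heat}
Let $I\Subset\X$, let $K\subset I$ be compact and let $\eta>0$. Then $p_t^I\leq C(1+t^{-1/2})$ for all $t>0$. Moreover, as $t\searrow0$, uniformly in $x\in K$ and $z\in I$,
\[
\big|m(x)p^I_t(x,z)-q_{t/m(x)}(z-x)\big|\leq\eta\,q_{t/m(x)}(z-x)+O(t^\infty),\qquad \P^x(\tau_I\leq t)=O(t^\infty).
\]
\end{Lemma}

\section{A Necessary Condition for Optimal Mild Equilibria}\label{sec.nec}

The following proposition is all that we shall use about optimality. It does not require Assumption~\ref{as.new}.

\begin{Proposition}\label{prop.nec}
Let $S$ be an optimal mild equilibrium.
\begin{itemize}
\item[(a)] $\nu$ is a non-negative Radon measure, and $e^{-rt}u(X_t)$ is a supermartingale under every $\P^x$.
\item[(b)] For $I\Subset\X$, $x\in I$ and $\eps\in(0,\infty]$,
\begin{equation}\label{dynkin}
u(x)-\E^x[V(\eps\wedge\tau_I,X_{\eps\wedge\tau_I})]=\int_0^\eps\!\!\int_Ip^I_t(x,z)\,\big(\delta(t)\nu-\kappa_t\big)(dz)\,dt.
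\end{equation}
\item[(c)] Every $I\Subset\X$ contains a point $c$ such that
\begin{equation}\label{nohole}
\int_IG_I(c,z)\nu(dz)\geq\int_0^\infty\!\!\int_Ip_t^I(c,z)\kappa_t(dz)\,dt.
\end{equation}
\end{itemize}
\end{Proposition}

Formula \eqref{dynkin} extends the local time expansion in \cite[Section 3.1]{BWZ} to our setting.

\subsection{Proof of Proposition \ref{prop.nec}}

The idea of improving an equilibrium by removing an interval, and the contraction argument in the next proof, come from \cite[Proposition 4.1]{BWZ}.

\begin{Lemma}\label{lm.hole}
If $S$ is an optimal mild equilibrium, then every $I\Subset\X$ contains a point $c$ with $\E^c[V(\tau_I,X_{\tau_I})]\leq u(c)$.
\end{Lemma}

\begin{proof}
Suppose that $\E^x[V(\tau_I,X_{\tau_I})]>u(x)$ for all $x\in I$. Let $S':=S\setminus I$, $\tilde u:=J(\cdot,S')$, and
\[
d:=\sup_{S\cap I}(f-\tilde u)^+<\infty,\qquad \varrho:=\max_{e\in\partial I}\E^e[\delta(\rho);X_\rho\in I],
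\]
with $d=0$ if $S\cap I=\emptyset$. We have $\varrho<1$, since reaching a point of $I$ from $e\in\partial I$ takes positive time.

Let $x\in I$ and $\chi:=\inf\{t\geq\tau_I:X_t\in S\}$. Then $\chi\leq\rho_{S'}$ under $\P^x$, and $\tilde u=f$ on $S'$. Log sub-additivity and the strong Markov property give
\[
\tilde u(x)\geq\E^x[\delta(\chi)\tilde u(X_\chi)]\geq\E^x[\delta(\chi)f(X_\chi)]-\varrho d=\E^x[V(\tau_I,X_{\tau_I})]-\varrho d>u(x)-\varrho d.
\]
Since $u=f$ on $S\cap I$, we get $d\leq\varrho d$, so $d=0$. Thus $\tilde u>u$ on $I$ and $\tilde u\geq f$ on $S$. For every $x\in\X$ it follows in the same way that
\[
\tilde u(x)\geq\E^x[\delta(\rho)\tilde u(X_\rho)]\geq u(x)\geq f(x).
\]
So $S'$ is a mild equilibrium that is strictly better than $S$ on $I$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop.nec}}]
(a) Let $I\Subset\X$ and $h(x):=\E^x[e^{-r\tau_I}u(X_{\tau_I})]$. Suppose that $u<h$ somewhere in $I$, and let $I'$ be a component of $\{x\in I:u(x)<h(x)\}$. Then $u=h$ on $\partial I'$, and so
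\[
u(x)<h(x)=\E^x[e^{-r\tau_{I'}}u(X_{\tau_{I'}})]\leq\E^x[V(\tau_{I'},X_{\tau_{I'}})]\qquad\forall x\in I'.
\]
This contradicts Lemma \ref{lm.hole}. Hence on every $I\Subset\X$ the function $u$ dominates the solution of $\frac12h''=rmh$ with the same boundary values. Equivalently, $u/h_2$ is a concave function of $h_1/h_2$, where $h_1,h_2$ are independent positive solutions (see \cite{DK}). Therefore $rmu-\frac12u''$ is a non-negative Radon measure. By the It\^o--Tanaka formula $e^{-rt}u(X_t)$ is a non-negative local supermartingale, hence a supermartingale. Next,
\[
\nu=\big(rmu-\tfrac12u''\big)-m\big(\partial_tV(0,\cdot)+ru\big).
\]
The last term vanishes on $S$, and $\nu$ vanishes off $S$ by Lemma \ref{lm.V}(b). So $\nu$ is the restriction of $rmu-\frac12u''$ to $S$.

(b) Let $\eps<\infty$ and let $V^n$ be mollifications of $V$ in $x$. By Lemma \ref{lm.V}(a) they are $C^{1,2}$ near $\overline I$, and It\^o's formula gives
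\[
\E^x[V^n(\eps\wedge\tau_I,X_{\eps\wedge\tau_I})]-V^n(0,x)=\int_0^\eps\!\!\int p^I_t(x,z)\Big(\tfrac12\partial_{xx}V^n+m\,\partial_tV^n\Big)(t,z)\,dz\,dt.
\]
By \eqref{pde} and (a), $\partial_{xx}V(t,\cdot)$ is a measure whose total variation near $\overline I$ is bounded uniformly in $t$. The function $p_t^I(x,\cdot)$ is continuous on $\R$ and bounded by $C(1+t^{-1/2})$. Dominated convergence now gives \eqref{dynkin}. To reach $\eps=\infty$, use bounded convergence on the left and monotone convergence for each of the two terms on the right. The term containing $\nu$ is at most $\int_IG_I(x,z)\nu(dz)<\infty$.

(c) Combine Lemma \ref{lm.hole}, formula \eqref{dynkin} with $\eps=\infty$, and $\delta\leq1$.
\end{proof}

\section{Optimal Mild Equilibria are Strong Equilibria}\label{sec.main}

We can now state the main result.

\begin{Theorem}\label{thm.main}
Let Assumptions \ref{as.X}--\ref{as.new} hold and let $f\geq0$ be continuous. Then every optimal mild equilibrium $S$ is a strong equilibrium. More precisely, for each compact $K\subset\X$ there is $\eps_K>0$ such that
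\begin{equation}\label{main}
f(x)-\E^x[\delta(\rho^\eps_S)f(X_{\rho_S^\eps})]\geq\tfrac17f(x)\varphi(\eps)\geq0\qquad\forall x\in S\cap K,\ \eps\in(0,\eps_K].
\end{equation}
\end{Theorem}

Huang and Zhou \cite[Theorem 4.12]{HZ20} proved that the intersection $S^*$ of all mild equilibria is an optimal mild equilibrium, provided that $\delta(t)\to0$ as $t\to\infty$ and
\begin{equation}\label{integrable}
\E^x\Big[\sup_{t\geq0}\delta(t)f(X_t)\Big]<\infty,\qquad \lim_{t\to\infty}\delta(t)f(X_t)=0\quad\P^x\text{-a.s.},\qquad\forall x\in\X.
\end{equation}
Their remaining hypothesis, that $X$ immediately visits both sides of its starting point, follows from Assumption \ref{as.X}. This gives the following.

\begin{Corollary}
Let Assumptions \ref{as.X}--\ref{as.new} and \eqref{integrable} hold, and let $\delta(t)\to0$ as $t\to\infty$. Then $S^*$ is a strong equilibrium, and its value dominates that of every mild, weak or strong equilibrium.
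\end{Corollary}

\begin{Remark}
Theorem \ref{thm.main} is the first inclusion in \eqref{chain}, and the other two hold by definition. The examples in \cite[Section 6]{BWZ} use hyperbolic discounting and show that each inclusion can be strict. Thus \eqref{chain} holds for the class of models satisfying Assumptions \ref{as.X}--\ref{as.new}.
\end{Remark}

\subsection{Proof of Theorem \ref{thm.main}}

We have no control over the position of the point $c$ in \eqref{nohole}. The first lemma eliminates $c$ by using the inequality on all subintervals. The constant matters: the proof of the theorem needs a number larger than $1/2$ in \eqref{twothirds}.

\begin{Lemma}\label{lm.interval}
Let $\xi$ and $\beta$ be finite non-negative measures on a bounded open interval $B$. Suppose that every open interval $I\subset B$ contains a point $c$ with
\begin{equation}\label{hyp}
\int_IG_I(c,z)\xi(dz)\geq\int_IH_I(c,z)\beta(dz).
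\end{equation}
Then
\begin{equation}\label{twothirds}
\xi((a,b))\geq\frac23\int_{(a,b)}(z-a)(b-z)\beta(dz)\qquad\forall(a,b)\subset B.
\end{equation}
\end{Lemma}

\begin{proof}
By translation we may take $a=0$.

\textit{Step 1.} For $(0,b)\subset B$ let
\[
P_b(z):=\frac{z(b-z)^2}{3b}1_{(0,b)}(z),\qquad \Phi(b):=\int_{(0,b)}\Big(1-\frac zb\Big)\xi(dz)-\int P_b\,d\beta,\qquad\Phi(0):=0.
\]
The function $\Phi$ is continuous. We claim that $\Phi\geq0$. Let $c$ be the point given by \eqref{hyp} for $I=(0,b)$. For $z\in I$ we have
\[
\Big(1-\frac zb\Big)-\Big(1-\frac zc\Big)^+=\frac{G_I(c,z)}{2c},
\]
and \eqref{H} gives
\[
\frac{H_I(c,z)}{2c}-P_b(z)+P_c(z)=
\begin{cases}
z(b-c)^2/(3b),&z\leq c,\\
(b-z)(bz-c^2)/(3b),&z\geq c.
\end{cases}
\]
Both expressions are non-negative, so \eqref{hyp} yields $\Phi(b)\geq\Phi(c)$. If $\Phi$ had a negative minimum on some $[0,b_0]$, its smallest minimizer $b$ would be positive, and $c<b$ would be another minimizer. This proves the claim.

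\textit{Step 2.} With the same $I$ and $c$, and for $z\in I$,
\[
1=\frac{G_I(c,z)}{G_I(c,c)}+\Big(1-\frac zc\Big)^++\Big(\frac{z-c}{b-c}\Big)^+.
\]
Integrate this against $\xi$. Apply \eqref{hyp} to the first term, Step 1 on $(0,c)$ to the second, and the mirror image of Step 1 on $(c,b)$ to the third. We obtain
\[
\xi(I)\geq\int_I\Big(\frac{H_I(c,z)}{G_I(c,c)}+P_c(z)+P_{b-c}(b-z)\Big)\beta(dz).
\]
For $z\leq c$ the integrand equals
\[
\frac{z(2bc-c^2-z^2)}{3c}+\frac{z(c-z)^2}{3c}=\frac23z(b-z).
\]
By reflection it equals $\frac23z(b-z)$ for $z\geq c$ as well.
\end{proof}

If $\kappa_t$ were linear in $t$, Lemma \ref{lm.interval} would apply directly to \eqref{nohole}. The next lemma shows that $\kappa_t$ is nearly convex in $t$, so that we can use a tangent line instead.

\begin{Lemma}\label{lm.convex}
Let Assumption \ref{as.new} hold with $\varphi\not\equiv0$. Let $S$ be closed, $x_0\in S$, $f(x_0)>0$ and $\eta\in(0,1)$. There is $t_1>0$ such that, for all small $h_0>0$, the interval $B:=(x_0-3h_0,x_0+3h_0)$ carries measures $\bar\kappa_t(dz)=k(t,z)\pi(dz)$, $t\in[0,t_1]$, with the following properties.
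\begin{itemize}
\item[(a)] Each $k(\cdot,z)$ is convex and non-negative, and $k(0,z)=0$.
\item[(b)] $\bar\kappa_t\leq\kappa_t\leq(1+\eta)\bar\kappa_t$ on $B$.
\item[(c)] $\bar\kappa_t((x-h,x+h))\geq(1-\eta)f(x_0)m(x_0)\varphi'(t)h$ whenever $x\in S$, $|x-x_0|\leq h_0$ and $0<h\leq h_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Here $O(\eta)$ denotes a quantity bounded by an absolute constant times $\eta$. It suffices to take $\eta$ small and to prove the lemma with $O(\eta)$ in place of $\eta$. Call a function of $t$ \emph{nearly convex} if it equals $1+O(\eta)$ times a non-negative convex function vanishing at $0$. Let $\pi$ be Lebesgue measure plus counting measure on the endpoints of gaps. For (a) and (b) we need to show that $\psi$ and all $j_\cdot(\Gamma,z)$ with $z\in B$ are nearly convex on a common interval $[0,t_1]$.

\textit{Step 1: the discount function.} Put $\Theta(t,s):=\delta(t+s)-\delta(t)\delta(s)$. Then
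\[
w(t,y)=\E^y[\Theta(t,\rho)f(X_\rho)],\qquad0\leq\Theta(t,s)\leq\delta(s)(1-\delta(t))\leq rt.
\]
For $t+s\leq t_*$,
\[
\Theta(t,s)=\delta(t)\delta(s)\Big(\exp\Big(\int_0^t\!\!\int_0^s\varphi''(t'+s')\,ds'dt'\Big)-1\Big).
\]
Let $A(t,s):=\int_0^t\int_0^s\gamma(t'+s')\,ds'dt'$. This is convex in $t$ because $\gamma$ is non-decreasing. Choose $t_0\leq t_*/2$ so small that for $t,s\leq t_0$,
\[
\Theta(t,s)=(1+O(\eta))A(t,s),\qquad\psi(t)=(1+O(\eta))\varphi'(t)=(1+O(\eta))\int_0^t\gamma.
\]
In particular $\psi$ is nearly convex on $[0,t_0]$.

\textit{Step 2: short gaps.} Let $R>0$ be small, let $\Gamma=(a,b)\subset(x_0-R,x_0+R)$ be a gap, and let $y\in\Gamma$. By \eqref{moments}, $\E^y[\rho]\leq CR^2$ with $C$ independent of $R$, $\Gamma$ and $y$. The Markov property then gives
\[
\P^y(\rho>t_0)\leq\frac{2CR^2}{t_0}\P^y(\rho>t_0/2),\qquad\E^y[\rho^2]\leq2CR^2\,\E^y[\rho].
\]
Also $\Theta(t,s)\leq rt$, while $A(t,s)\geq t\int_0^{t_0/2}\gamma$ for $s\in[t_0/2,t_0]$. We can therefore fix $R$ so small that, for all such $\Gamma,y$ and all $t\leq t_0$,
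\begin{align*}
\E^y[\Theta(t,\rho);\rho>t_0]&\leq\eta\,\E^y[A(t,\rho);\rho\leq t_0],\\
\E^y[\rho;\rho\leq t_0]&\geq\E^y[\rho]-\E^y[\rho^2]/t_0\geq(1-\eta)\E^y[\rho].
\end{align*}
We also require that $f/f(x_0)$ and $m/m(x_0)$ lie in $[1-\eta,1+\eta]$ on $[x_0-R,x_0+R]$. Then
\[
w(t,y)=(1+O(\eta))f(x_0)\E^y[A(t,\rho);\rho\leq t_0],\qquad t\leq t_0.
\]
Divide by $2|y-z|$ and let $y\to z\in\{a,b\}$. An upper limit of convex functions is convex, so $j_\cdot(\Gamma,z)$ is nearly convex on $[0,t_0]$. Using $A(t,s)\geq s\int_0^t\gamma$ and \eqref{moments}, we also get
\begin{equation}\label{short}
j_t(\Gamma,z)\geq(1-O(\eta))f(x_0)m(x_0)\varphi'(t)\,|\Gamma|/2.
\end{equation}

\textit{Step 3: long gaps.} Any other gap with an endpoint in $(x_0-R,x_0+R)$ contains $x_0-R$ or $x_0+R$, so there are at most two of them. For small $h_0$, the only endpoint that such a gap $\Gamma$ can have in $B$ is $x_0$. In that case we claim that
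\begin{equation}\label{long}
\lim_{t\searrow0}j_t(\Gamma,x_0)/t=L\in(0,\infty).
\end{equation}
We may assume that $x_0=0$ and that $\Gamma$ lies to the right of $0$. Fix a small $a\in\Gamma$ and let $\tau:=\tau_{(0,a)}$. For $y\in(0,a)$ we have $\P^y(X_\tau=a)=y/a$ and $\E^y[\tau]\leq Cay$. Hence, for $M>0$,
\begin{equation}\label{tight}
\frac{\E^y[\rho\wedge1]}{y}\leq Ca+\frac1a,\qquad\frac{\P^y(2M<\rho<\infty)}y\leq\frac{Ca}M+\frac{\P^a(M<\rho<\infty)}a.
\end{equation}
The last bound tends to $0$ as $M\to\infty$.

Let $e_t(s):=\Theta(t,s)/t-\psi(s)$, so that $|e_t|\leq r$ and $e_t(0)=0$. As $t\searrow0$, we have $e_t\to0$ locally uniformly because $\delta\in C^1$, and $e_t'\to0$ uniformly on $[0,t_*/2]$ because $\delta\in C^2([0,t_*])$. Thus $\sup_{0<s\leq2M}|e_t(s)|/(s\wedge1)\to0$ for every $M$. Since $f(X_\rho)$ takes at most two values, \eqref{tight} gives
\[
\lim_{t\searrow0}\ \sup_{0<y<a}\Big|\frac{w(t,y)}{ty}-\frac{\E^y[\psi(\rho)f(X_\rho)]}y\Big|=0.
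\]
The limits in $t$ and $y$ may therefore be interchanged. So the limit $L$ exists, is finite, and equals $\lim_{y\searrow0}\E^y[\psi(\rho)f(X_\rho)]/(2y)$.

To see that $L>0$, take $a$ so small that $\P^y(\tau>t_*/2)\leq2Cay/t_*\leq y/(2a)$ and $\P^a(\rho\leq t_*/2,X_\rho=0)>0$. Then $p_0:=\P^a(s_0\leq\rho\leq t_*/2,X_\rho=0)>0$ for some $s_0>0$. The strong Markov property at $\tau$ gives
\[
\E^y[\psi(\rho)f(X_\rho)]\geq\frac y{2a}\,p_0f(0)\min_{[s_0,t_*]}\psi,
\]
and \eqref{long} follows.

By \eqref{long} there is $t_1\in(0,t_0]$ such that $j_t(\Gamma,x_0)=(1+O(\eta))Lt$ on $[0,t_1]$ for each of these gaps. This completes the proof of (a) and (b). As $\varphi'(t)/t$ is bounded on $(0,t_1]$, for small $h_0$ we also have
\begin{equation}\label{long2}
j_t(\Gamma,x_0)\geq f(x_0)m(x_0)\varphi'(t)\,h_0/2,\qquad t\leq t_1.
\end{equation}

\textit{Step 4: proof of (c).} Since $x\in S$, the interval $(x,x+h)$ is covered by $S$ and by the gaps whose left endpoints lie in $[x,x+h)$. By \eqref{short} and \eqref{long2}, the corresponding terms of \eqref{kappa} add up to at least $(1-O(\eta))f(x_0)m(x_0)\varphi'(t)h/2$. The interval $(x-h,x)$, with right endpoints in place of left ones, gives the same bound through different terms of \eqref{kappa}. Now use (b).
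\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm.main}}]
If $\varphi\equiv0$, then $V(\eps,\cdot)=e^{-r\eps}u$, and \eqref{main} follows from \eqref{DV} and Proposition \ref{prop.nec}(a). If $f(x_0)=0$ for some $x_0\in S$, then the non-negative supermartingale $e^{-rt}u(X_t)$ vanishes under $\P^{x_0}$. Every point is reached with positive probability, so $f\leq u\equiv0$ and \eqref{main} is trivial.

We may thus assume that $\varphi\not\equiv0$ and that $f>0$ on $S$. By compactness it suffices to prove \eqref{main} for $x\in S$ near a given $x_0\in S$. Fix a small $\eta\in(0,1/10)$ and take $t_1$, $h_0$, $B$ and $\bar\kappa$ from Lemma \ref{lm.convex}. Let $\underline m:=\inf_Bm$ and $\overline m:=\sup_Bm$. We choose $h_0$ so small that $B\Subset\X$ and
\[
\underline m\geq(1-\eta)\overline m,\qquad\overline m|B|^2\leq\eta t_1,\qquad f\leq(1+\eta)f(x_0)\ \text{ on }B.
\]
Below, all measures are restricted to $B$, and all estimates are uniform over $x\in S$ with $|x-x_0|\leq h_0$.

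\textit{Step 1: the cost of an interval.} For $T\in(0,t_1/2]$ define
\[
\beta_T(dz):=\partial_t^+k(T,z)\pi(dz),\qquad\alpha_T:=T\beta_T-\bar\kappa_T.
\]
Convexity gives $0\leq\beta_T\leq2\bar\kappa_{t_1}/t_1$ and $\alpha_T\geq0$. It also gives $\kappa_s\geq\bar\kappa_s\geq s\beta_T-\alpha_T$ for $s\leq t_1$. Therefore
\[
\kappa_s\geq(s-s^2/t_1)\beta_T-\alpha_T\qquad\text{for all }s\geq0,
\]
because the right-hand side is non-positive for $s>t_1$. Insert this in \eqref{nohole} and use \eqref{moments}. We find that every open interval $I\subset B$ contains a point $c$ with
\[
\int_IG_I(c,z)(\nu+\alpha_T)(dz)\geq(1-\eta)\underline m\int_IH_I(c,z)\beta_T(dz).
\]
Put $c_0:=\frac23(1-\eta)\underline m$. Lemma \ref{lm.interval} yields
\begin{equation}\label{ball}
(\nu+\alpha_T)((x-h,x+h))\geq c_0\int\big(h^2-(z-x)^2\big)^+\beta_T(dz),\qquad0<h\leq h_0.
\end{equation}

\textit{Step 2: Gaussian averaging.} For $v>0$ and $y\in\R$,
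\[
\int_{|y|}^\infty(-q_v'(h))dh=q_v(y),\qquad\int_{|y|}^\infty(h^2-y^2)(-q_v'(h))dh=2v\,q_v(y).
\]
Given a small $t>0$, take $v:=t/m(x)$ and $T:=2c_0v$. For a measure $\xi$ write $\langle\xi\rangle:=\int q_v(z-x)\xi(dz)$. Multiply \eqref{ball} by $-q_v'(h)$ and integrate over $h\in(0,h_0)$. The mass of $\beta_T$ is bounded uniformly in $T$, so extending the integral on the right to $h>h_0$ changes it by $O(t^\infty)$. Hence
\[
\langle\nu+\alpha_T\rangle\geq T\langle\beta_T\rangle-O(t^\infty),\qquad\text{that is,}\qquad\langle\nu\rangle\geq\langle\bar\kappa_T\rangle-O(t^\infty).
\]
We have $T/t\geq\frac43(1-\eta)^2>1$, and so $\bar\kappa_T\geq(T/t)\bar\kappa_t$ by convexity. Thus
\begin{equation}\label{fourthirds}
\langle\nu\rangle\geq\tfrac43(1-\eta)^2\langle\bar\kappa_t\rangle-O(t^\infty).
\end{equation}
Averaging Lemma \ref{lm.convex}(c) in the same way, and using $\int_0^\infty h(-q_v'(h))dh=\frac12$, we get
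\begin{equation}\label{lower}
\langle\bar\kappa_t\rangle\geq\tfrac12(1-\eta)f(x_0)m(x_0)\varphi'(t)-O(t^\infty).
\end{equation}

\textit{Step 3: conclusion.} Let $t$ be so small that $\delta(t)\geq1-\eta$. The masses $\nu(B)$ and $\kappa_t(B)$ are bounded. Lemma \ref{lm.heat}, Lemma \ref{lm.convex}(b), \eqref{fourthirds} and \eqref{lower} therefore give
\begin{align*}
m(x)\int_Bp^B_t(x,z)\big(\delta(t)\nu-\kappa_t\big)(dz)
&\geq(1-\eta)^2\langle\nu\rangle-(1+\eta)^2\langle\bar\kappa_t\rangle-O(t^\infty)\\
&\geq\big(\tfrac13-O(\eta)\big)\langle\bar\kappa_t\rangle-O(t^\infty)\\
&\geq\big(\tfrac16-O(\eta)\big)f(x)m(x)\varphi'(t)-O(t^\infty),
\end{align*}
with absolute constants in $O(\eta)$. Next, $0\leq V(t,\cdot)\leq u$ and $e^{-rt}u(X_t)$ is a supermartingale, so
\begin{align*}
\E^x[V(\eps,X_\eps)]-\E^x[V(\eps\wedge\tau_B,X_{\eps\wedge\tau_B})]
&\leq\E^x[u(X_\eps);\tau_B<\eps]\\
&\leq e^{r\eps}\,\P^x(\tau_B<\eps)\max_{\partial B}u=O(\eps^\infty).
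\end{align*}
Combining these two estimates with \eqref{DV} and \eqref{dynkin}, we arrive at
\[
D(x,\eps)\geq\big(\tfrac16-O(\eta)\big)f(x)\varphi(\eps)-O(\eps^\infty).
\]
By Assumption \ref{as.new}, $\varphi(\eps)$ is at least a positive multiple of $\eps^{N+2}$ for small $\eps$. Also $f(x)$ is bounded away from zero for the points under consideration. Taking first $\eta$ and then $\eps$ small proves \eqref{main}.
\end{proof}

\section{Examples: Sharpness of the Second Moment Condition}\label{sec.eg}

Consider weighted discount functions \eqref{weighted}, where $F$ has a finite positive mean. They are log-convex and satisfy Assumption \ref{as.DI}. We determine which moment conditions on $F$ guarantee that optimal mild equilibria are strong.

\begin{Theorem}\label{thm.sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be Borel.
\begin{itemize}
\item[(a)] If $\liminf_{\lambda\to\infty}\omega(\lambda)/\lambda^2>0$, then the conclusion of Theorem \ref{thm.main} holds whenever $\int\omega\,dF<\infty$.
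\item[(b)] If $\liminf_{\lambda\to\infty}\omega(\lambda)/\lambda^2=0$, there are a measure $F$ and a bounded, piecewise $C^2$ payoff $f$ with the following properties. The integral $\int\omega\,dF$ and all moments of $F$ of positive order less than $2$ are finite. For Brownian motion, $\R$ is the only mild equilibrium, and it is not strong.
\end{itemize}
\end{Theorem}

\subsection{A payoff with a unique mild equilibrium}

Let $X=W$ and let $F$ be any probability measure on $(0,\infty)$ with finite mean $r$. Under integrals with respect to $F$ we write $\theta:=\sqrt{2\lambda}$. Define
\[
\ell(x):=\int\log\cosh(\theta x)\,dF,\qquad g(x):=e^{\ell(x)}(1-x^4).
\]
Both functions are even and $C^2$, and $0\leq\ell(x)\leq rx^2$. We have $g(0)=1$, $g''(0)=2r>0$, and $g\leq0$ outside $(-1,1)$. So $g$ attains its global maximum at some $x_*\in(0,1)$. Let
\begin{equation}\label{payoff}
f(x):=g(|x|\wedge x_*).
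\end{equation}

\begin{Proposition}\label{prop.unique}
For the payoff \eqref{payoff}, $\R$ is the only mild equilibrium.
\end{Proposition}

\begin{proof}
Let $S$ be a mild equilibrium. Since $\delta(t)<1$ for $t>0$, it contains all maximizers of $f$, and hence $\{|x|\geq x_*\}$. Suppose that $S$ has a gap $(a,b)\subset(-x_*,x_*)$, and put $d:=b-a$. After a reflection we may assume that $|a|\leq b$. On $[a,b]$,
\[
u(x)=\int\frac{f(a)\sinh(\theta(b-x))+f(b)\sinh(\theta(x-a))}{\sinh(\theta d)}\,dF.
\]
Let $c_\theta:=\cosh(\theta a)/\cosh(\theta b)$. From $\tanh(\theta b)=(\cosh(\theta d)-c_\theta)/\sinh(\theta d)$ we obtain
\[
\frac{u'(b-)}{f(b)}-\ell'(b)=\int\frac\theta{\sinh(\theta d)}\Big(c_\theta-\frac{f(a)}{f(b)}\Big)dF.
\]
Both $\theta/\sinh(\theta d)$ and $c_\theta$ are non-increasing in $\theta$, so their covariance under $F$ is non-negative. By Jensen's inequality, $\int c_\theta\,dF\geq\bar c:=e^{\ell(a)-\ell(b)}$. Moreover $\bar c\leq1$, $\theta/\sinh(\theta d)\leq1/d$, and $f(a)/f(b)=\bar c(1-a^4)/(1-b^4)$. Hence
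\[
\frac{u'(b-)}{f(b)}-\ell'(b)\geq-\bar c\,\frac{b^4-a^4}{1-b^4}\int\frac{\theta\,dF}{\sinh(\theta d)}\geq-\frac{b^4-a^4}{d(1-b^4)}>-\frac{4b^3}{1-b^4}.
\]
This says that $u'(b-)>f'(b-)$. As $u(b)=f(b)$, we get $u<f$ just to the left of $b$, a contradiction.
\end{proof}

\begin{Remark}\label{rm.new}
Take for $F$ an exponential distribution, so that $\delta$ is hyperbolic. The payoff \eqref{payoff} is $C^2$ near $0$ and $\frac12f''(0)-rf(0)=0$. Neither of the strict inequalities required in \cite[Theorems 5.1 and 5.2]{BWZ} holds at $0$, so those results do not apply. Theorem \ref{thm.main} shows that $\R$ is nevertheless strong.
\end{Remark}

\subsection{Proof of Theorem \ref{thm.sharp}}

In case (a), $F$ has a finite second moment, and Remark \ref{rm.classes}(c) applies.

In case (b), choose $1\leq\lambda_1<\lambda_2<\cdots$ such that
\[
k!\,\max\big\{\omega(\lambda_k)/\lambda_k^2,\ \lambda_k^{-1/k}\big\}\leq2^{-k}.
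\]
Let $F$ put mass $c\,k!/\lambda_k^2$ at $\lambda_k$, where $c$ is the normalizing constant. Then $\int\omega\,dF<\infty$ and $\int\lambda^pdF<\infty$ for all $p<2$. Take $f$ as in \eqref{payoff}. By Proposition \ref{prop.unique} it remains to show that $\R$ is not strong.

For all $x$ we have $f(x)\geq1+\ell(x)-(1+r)x^4$. For $|x|\leq1$ this follows from $f\geq g\geq(1+\ell)(1-x^4)$, and for $|x|>1$ the right-hand side is negative. Since $1-\delta(\eps)\leq r\eps$ and $\E[\ell(W_\eps)]\leq r\eps$, it follows that
\begin{equation}\label{gain}
-D(0,\eps)=\delta(\eps)\E[f(W_\eps)]-1\geq\int Q(\lambda\eps)F(d\lambda)-(r^2+3r+3)\eps^2,
\end{equation}
where $Q(s):=\E[\log\cosh(\sqrt{2s}\,W_1)]-1+e^{-s}$.

The bound $\log\cosh y\geq y^2/2-y^4/12$ gives $Q(s)\geq-s^2$ for all $s\geq0$. The bound $\log\cosh y\geq|y|-\log2$ gives $Q(s)\geq2\sqrt{s/\pi}-\log2-1\geq1$ for $s\geq9$. With $\eps_k:=9/\lambda_k\to0$ we therefore have
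\[
\frac1{\eps_k^2}\int Q(\lambda\eps_k)F(d\lambda)\geq c\Big(\frac{k!}{81}-\sum_{j<k}j!\Big)\longrightarrow\infty.
\]
By \eqref{gain}, $D(0,\eps_k)<0$ for all large $k$. \qed

\begin{Remark}
The model in (b) satisfies all the standing assumptions of \cite{BWZ}. Indeed, $t^{-1/2}\int\lambda(1-e^{-\lambda t})dF\leq t^{1/4}\int\lambda^{7/4}dF\to0$ as $t\searrow0$, so \cite[Lemma 2.2]{BWZ} applies. Some condition on $\delta$ beyond those of \cite{BWZ} is thus unavoidable in Theorem \ref{thm.main}. We do not claim that Assumption \ref{as.new} is necessary for each individual discount function.
\end{Remark}

\appendix
\section{Proofs of the Lemmas in Section \ref{sec.setup}}\label{app}

\begin{proof}[{\bf Proof of Lemma \ref{lm.V}}]
(a) If $X$ starts in a compact interval $K$ and $\rho<\infty$, then $X_\rho$ lies in $K$ or is the nearest point of $S$ on one side of $K$. So $f(X_\rho)$ is bounded uniformly over starting points in $K$. As $|\delta'|\leq r$, we get $\partial_tV(t,x)=\E^x[\delta'(t+\rho)f(X_\rho)]$ and the stated bounds.

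Let $x\to x_0$. Under $\P^x$, both the hitting time of $x_0$ and the largest distance from $x_0$ before that time tend to zero in probability. If $x_0\in S$, this shows that $(\rho,X_\rho)\to(0,x_0)$ in probability. If $x_0\notin S$, then $x_0$ is hit before $S$ with probability tending to one, and we apply the strong Markov property at that time. In both cases joint continuity follows by bounded convergence.

(b) Let $I\Subset\X$ have its closure in a gap, and let $x\in I$. On $\{\rho<\infty\}$,
\[
\delta(t+\rho)=\delta(t+\rho-\tau_I)+\int_0^{\tau_I}\delta'(t+\rho-s)ds.
\]
Multiplying by $f(X_\rho)$ and using the strong Markov property, we get
\[
V(t,x)=\E^x[V(t,X_{\tau_I})]+\int_IG_I(x,z)\,\partial_tV(t,z)m(z)dz.
\]
The first term is affine in $x$. Differentiating twice gives (b).

(c) Let $K\subset K'\subset\X$ be compact intervals with $K$ in the interior of $K'$. By (b), in the gaps
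\begin{equation}\label{wxx}
\tfrac12\partial_{xx}w(t,\cdot)=-m\big(\partial_tV(t,\cdot)-\delta(t)\partial_tV(0,\cdot)\big).
\end{equation}
By (a), $w$ and $\partial_{xx}w$ are bounded on $[0,\infty)\times(K'\setminus S)$. As $w$ vanishes at the endpoints of each gap, the limits $j_t(\Gamma,z)$ exist. If $\Gamma\subset K'$, Rolle's theorem gives $j_t(\Gamma,z)\leq C|\Gamma|$. At most two other gaps have an endpoint in $K$, and for these Taylor's formula bounds $j_t$ uniformly in $t$. Hence $\sup_t\kappa_t(K)<\infty$.

The series $w=\sum_\Gamma w1_\Gamma$ converges in $L^1_{\rm loc}$, so it may be differentiated term by term as a distribution. Thus $\frac12\partial_{xx}w(t,\cdot)$ consists of the density \eqref{wxx} on $\X\setminus S$ and of an atom $j_t(\Gamma,z)$ at $z$ for each pair $(\Gamma,z)$. Since $V=\delta u+w$,
\[
\tfrac12\partial_{xx}V+m\,\partial_tV=-\delta(t)\nu+\tfrac12\partial_{xx}w+m\big(\partial_tV(t,\cdot)-\delta(t)\partial_tV(0,\cdot)\big).
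\]
The last term cancels \eqref{wxx} off $S$ and equals $\psi(t)fm$ on $S$. This is \eqref{pde}.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lm.heat}}]
Extend $\sigma$ from $\overline I$ to $\R$ by constants, which does not change the killed process. The bound on $\P^x(\tau_I\leq t)$ follows from the exponential martingale inequality.

Let $p_t$ be the transition density of the extended process with respect to $m(z)dz$. We use the Lamperti transform $\Lambda(x):=\int_0^xdy/\sigma(y)$. The process $Y=\Lambda(X)$ satisfies $dY=b(Y)dt+dW$, where $b=-\frac12\sigma'\circ\Lambda^{-1}$ is bounded. By Girsanov's theorem its transition density from $y$ to $y'$ is, for a.e.\ $y'$,
\[
q_t(y'-y)\,\E\Big[\exp\Big(\int_0^tb(Z_s)dZ_s-\frac12\int_0^tb(Z_s)^2ds\Big)\Big],
\]
where $Z$ is a Brownian bridge from $y$ to $y'$ of duration $t$. Write $dZ_s=d\widetilde W_s+\frac{y'-Z_s}{t-s}ds$. Then
\[
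\int_0^t\frac{|y'-Z_s|}{t-s}ds\leq|y'-y|+\sqrt t\,\zeta,
\]
where $\zeta$ has the law of $\int_0^1|Z^0_s|(1-s)^{-1}ds$ for a standard bridge $Z^0$. Minkowski's inequality gives $\|\zeta\|_{L^n}\leq C\sqrt n$, so $\zeta$ has all exponential moments. For $t\leq1$, Jensen's inequality and the Cauchy--Schwarz inequality now place the expectation above between $\exp(-C(|y'-y|+\sqrt t))$ and $\exp(C(|y'-y|+\sqrt t))$. By continuity of $p_t$, for all $x,z$ and $t\leq1$,
\begin{equation}\label{gauss}
p_t(x,z)m(z)=\frac{q_t(\Lambda(z)-\Lambda(x))}{\sigma(z)}\exp\big(O(|z-x|+\sqrt t)\big).
\end{equation}
This gives $p^I_t\leq p_t\leq Ct^{-1/2}$ for $t\leq1$. The Chapman--Kolmogorov equation gives $p_t^I\leq C$ for $t\geq1$.

If $|z-x|>t^{2/5}$, both $p^I_t(x,z)$ and $q_{t/m(x)}(z-x)$ are $O(t^\infty)$. If $|z-x|\leq t^{2/5}$, then
\[
(\Lambda(z)-\Lambda(x))^2/t=m(x)(z-x)^2/t+O(t^{1/5})
\]
because $\sigma$ is Lipschitz. So \eqref{gauss} yields $m(x)p_t(x,z)=(1+o(1))q_{t/m(x)}(z-x)$ uniformly. For such $z$ and for $x\in K$, the point $z$ stays away from $\partial I$, and hence
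\[
0\leq p_t(x,z)-p^I_t(x,z)\leq\sup_{s\leq t,\ e\in\partial I}p_s(e,z)=O(t^\infty).\qedhere
\]
\end{proof}

\end{document}
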